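# Direct onset of chaos in a bouncing ball system with a piecewise polynomial table displacement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ball bouncing inelastically on a table with a piecewise quadratic displacement has been observed to become chaotic as soon as its one-period solution loses stability. We prove this for every coefficient of restitution $r\in(0,1)$. At the critical amplitude, a chaotic attracting set is created for each integer $k$ with $1\le k<(1+r^2)/(1-r^2)$. Its size is proportional to the excess amplitude, while its Lyapunov exponent and topological entropy jump to positive values. We also obtain the two-period branch of the piecewise cubic model exactly. For a small cubic term, we show that the local sequence of attractors is a one-period solution, a two-period solution, and chaos.

## I. Introduction

A ball bouncing on a vibrating table is one of the simplest mechanical systems with complicated dynamics. For a sinusoidal table, period doubling and chaos have been studied since Holmes [1, 2]. For elastic collisions, chaotic invariant sets have been constructed rigorously [3], but such sets are not attractors.

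The collision times become algebraic when the sinusoid is replaced by polynomial arcs. For quadratic arcs, Okniński and Radziszewski [4] found numerically that six chaotic bands appear at a single amplitude when $r=0.85$. They computed the two-period solutions that touch a junction of the arcs at this amplitude, and suggested a homoclinic origin for the bands. They later located a similar border collision in a cubic model [5]. Okishio, Ito, and Kitahata [6] connected the two models by a parameter $D$. They showed that the two-period solution of the quadratic model exists only at the critical amplitude, and approximated its branch for small $D>0$ near the period-doubling point. The transition to chaos remained a numerical observation in these studies.

Chaotic attractors are well established for some piecewise linear planar maps, following Misiurewicz [7]. The results of Glendinning and Simpson [8] and of Ghosh and Simpson [9] concern maps whose two pieces both have a saddle. A theorem that admits nonlinear terms [10] requires complex eigenvalues for one piece. Neither setting applies here, because we will find that all eigenvalues are real and one of them equals $1$.

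In this paper, we first solve the equations for the two-period solution exactly and determine where its branch ends. We then prove that chaos starts at this end point for $D=0$ and for small $D>0$. The proof treats the exact collision map, all $r\in(0,1)$, and all admissible $k$. It also determines the fate of almost every orbit in a fixed neighborhood of the bifurcating solutions. We borrow the method of invariant cones and growing arcs from Refs. [7–9], and the rescaling near a border collision from Ref. [10].

## II. Model

We set the gravitational acceleration and the period of the table to $1$. Following Ref. [6], the table height is $f=\alpha F_D$, where $\alpha>0$, $0\le D\le1$, and $F_D$ is the periodic $C^1$ function

$$
F_D(t)=\begin{cases}t(t-\frac12)(Dt-1),&0\le t\le\frac12,\\[2pt](t-\frac12)(t-1)(Dt+1-D),&\frac12\le t\le1.\end{cases}\tag{1}
$$

For $D=0$, the acceleration $\ddot f$ jumps from $2\alpha$ to $-2\alpha$ at integer times.

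A flight that leaves the table at $t$ and lands at $t'$ has the initial and final velocities

$$
V(t,t')=\frac{f(t')-f(t)}{t'-t}+\frac{t'-t}{2},\qquad U(t,t')=V(t,t')-(t'-t).\tag{2}
$$

The collision law with the coefficient of restitution $r\in(0,1)$ is

$$
E_i\equiv V(t_i,t_{i+1})+rU(t_{i-1},t_i)-(1+r)\dot f(t_i)=0.\tag{3}
$$

A solution of Eq. (3) is a motion of the ball if the ball stays above the table during each flight. The state at a collision consists of the phase $t_i \bmod 1$ and the velocity $V(t_i,t_{i+1})$. We use the abbreviations

$$
\rho=\frac{1-r}{1+r},\qquad a=1+\rho^2=\frac{2(1+r^2)}{(1+r)^2},\qquad \alpha_c=\frac a2 .\tag{4}
$$

Throughout, we fix $r$ and a positive integer $k$ such that

$$
k<\frac{1+r^2}{1-r^2},\quad\text{equivalently}\quad 2\rho k<a.\tag{5}
$$

The value $k=1$ is always allowed. All constants may depend on $r$ and $k$.

## III. Analytical result

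### A. $(1,k)$-solution

An $(n,l)$-solution repeats after $n$ collisions and $l$ periods of the table. The phase $t^*\in(0,\frac12)$ of the $(1,k)$-solution satisfies $\dot f(t^*)=\rho k/2$. With $\kappa=\ddot f(t^*)$, its Jacobian has determinant $r^2$ and trace $1+r^2+(1+r)^2\kappa$ [6]. It is therefore stable for $-a<\kappa<0$ and a saddle for $\kappa<-a$.

On $[0,\frac12]$, the third derivative of $f$ is the constant $J=6\alpha D$. Hence $\ddot f^{\,2}-2J\dot f$ is constant there, and evaluating it at $t=0$ gives

$$
\kappa^2=\alpha^2(4-2D+D^2)+6\alpha D\rho k.\tag{6}
$$

We denote by $\alpha_{\rm PD}(D)$ the period-doubling amplitude, at which $\kappa=-a$.

### B. $(2,2k)$-solution

Consider two phases $t_0,t_1\in[0,\frac12]$ with flight times $k+d$ and $k-d$, where $d=t_1-t_0\ne0$. Put $m=(t_0+t_1)/2$ and $\sigma=[f(t_1)-f(t_0)]/d$. A cubic polynomial satisfies

$$
\sigma=\dot f(m)+\frac{Jd^2}{24},\qquad \dot f(t_0)+\dot f(t_1)=2\sigma+\frac{Jd^2}{6},\qquad \dot f(t_1)-\dot f(t_0)=\ddot f(m)\,d .
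$$

Substitution into Eq. (3) yields

$$
\frac{E_0+E_1}{1+r}=\rho k-\frac{Jd^2}{6}-\frac{2k^2\sigma}{k^2-d^2},\qquad
\frac{E_0-E_1}{1+r}=d\left[1+\ddot f(m)+\frac{2\rho k\sigma}{k^2-d^2}\right].\tag{7}
$$

Thus $E_0=E_1=0$ is equivalent to

$$
\sigma=\Big(1-\frac{d^2}{k^2}\Big)\Big(\frac{\rho k}{2}-\frac{Jd^2}{12}\Big),\qquad \ddot f(m)=-a+\frac{\rho Jd^2}{6k}.\tag{8}
$$

Inserting these into $\kappa^2=\ddot f(m)^2+2J[\rho k/2-\dot f(m)]$, we obtain

$$
\kappa^2-a^2=J\left[\frac{\rho(2-\rho^2)}{3k}+\frac J4\right]d^2-\frac{(6-\rho^2)J^2}{36k^2}\,d^4 .\tag{9}
$$

This is the biquadratic equation anticipated in Ref. [6]. By Eq. (6), it reads $Q_2\alpha^2+2Q_1\alpha=a^2$ with

$$
Q_1=D\rho\Big[3k-\frac{(2-\rho^2)d^2}{k}\Big],\qquad Q_2=4-2D+D^2-9D^2d^2+\frac{(6-\rho^2)D^2d^4}{k^2}.
$$

The whole branch is therefore

$$
\alpha=\alpha(d)\equiv\frac{a^2}{Q_1+\sqrt{Q_1^2+a^2Q_2}},\tag{10}
$$

with $m$ given by Eq. (8). These steps are reversible as long as both phases lie in $[0,\frac12]$.

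For $0<D\le1$ and $0\le d\le\frac12$, both $Q_1$ and $Q_2$ are positive and strictly decreasing in $d$. Hence $\alpha(d)$ increases strictly from $\alpha(0)=\alpha_{\rm PD}$. Each amplitude has at most one such two-period solution.

### C. End of the two-period branch

For $D=0$, Eq. (10) gives $\alpha=\alpha_c$ for every $d$, which is a degenerate flip bifurcation in the terminology of Ref. [11]. The phases are $t_0=\varphi(d)$ and $t_1=\varphi(-d)$, where

$$
\varphi(d)=\frac14-\frac d2-\frac{\rho(k^2-d^2)}{2ak}.\tag{11}
$$

This function decreases on $[-\frac12,\frac12]$. We have $\varphi(0)>0$ by Eq. (5), and $\varphi(\frac12)<0$. Its zero is

$$
d_k=\frac{k}{2\rho}\Big(a-\sqrt{a^2-2\rho a/k+4\rho^2}\Big)\in(0,\tfrac12).\tag{12}
$$

The states with $|d|\le d_k$ form a curve $\Gamma$, on which one collision acts as $d\mapsto-d$. Its midpoint is the $(1,k)$-solution, and its ends form the critical two-period solution found in Ref. [4]. Appendix A verifies that these motions, and those near them, have no intermediate collisions.

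For small $D$, the midpoint $m$ is determined by $\dot f(m)=\sigma-Jd^2/24$ and depends smoothly on $(d,D)$. Thus $t_0$ still decreases with $d$ and vanishes at a unique $d$ near $d_k$. Setting $t_0=0$ in Eq. (8), we find that this border collision is determined by

$$
\begin{gathered}
\Big(1-\frac{d^2}{k^2}\Big)\big[\rho k(2+D-3Dd)-Dd^2\big]=a(1-2d)(1-Dd),\\
\alpha_{\rm BC}=\frac{a}{2+D-3Dd+\rho Dd^2/k}.
\end{gathered}\tag{13}
$$

For small $D>0$, the branch exists precisely for $\alpha_{\rm PD}<\alpha\le\alpha_{\rm BC}$. Expanding Eq. (10) gives the width of this window:

$$
\alpha_{\rm BC}-\alpha_{\rm PD}=\frac{\rho(2-\rho^2)d_k^2}{4k}\,D+O(D^2).\tag{14}
$$

### D. Two-collision map

We describe every second collision by $x_n=2kn-t_{2n}$ and $p_n=x_n-x_{n-1}$. The acceleration of the table jumps at $x=0$. We call $x\le0$ the left side and $x\ge0$ the right side. Let

$$
\delta=r^4,\qquad G=4(1+r^2)\left[1+r^2-\frac{2r\rho d_k}{k-\rho d_k}\right],\qquad x_-=-\varphi(-d_k/2).\tag{15}
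$$

**Lemma 1.** *For every $\eta>0$ there is $b_0>0$ with the following property. If $(\alpha,D)$ is close enough to $(\alpha_c,0)$, then $(x,p)$ are bi-Lipschitz coordinates for the state on $R=\{x_-\le x\le b_0,\ |p|\le b_0\}$, and two collisions act as*

$$
\Phi:\quad p'=g(x,p),\qquad x'=x+p'.\tag{16}
$$

*The function $g$ is continuous, also in the parameters, and is $C^1$ on each side, with*

$$
|g_p-\delta|\le\eta,\qquad |g_x|\le\eta\ \ (x\le0),\qquad |g_x+G|\le\eta\ \ (x\ge0).\tag{17}
$$

*At $(\alpha_c,0)$, we have $g(x,0)=0$ for $x\le0$. Moreover $G\ge4(1+r^2)$, and as $(\alpha,D)\to(\alpha_c,0)$,*

$$
\mu\equiv g(0,0)=\left[\frac{Gkd_k}{a(k+\rho d_k)}+o(1)\right](\alpha-\alpha_{\rm BC}).\tag{18}
$$

The proof is given in Appendix A. With $T=G-1-\delta$, the bound on $G$ implies

$$
T\ge3+3r^2\ge3+3\delta,\qquad \delta/T\le1/6.\tag{19}
$$

From now on, $\eta$ is small in terms of $r$ and $k$, and $\varepsilon=\sqrt\eta$. The symbol $o(1)$ denotes a quantity that tends to zero uniformly with $\eta$. We write $x^\pm=\max(\pm x,0)$.

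### E. Chaotic solution

Suppose that $\mu>0$, and measure $x$ and $p$ in units of $\mu$. On any fixed bounded set, Eq. (17) gives

$$
p'=1+\delta p-Gx^++o(1),\qquad x'=x+p'.\tag{20}
$$

Put $c=1/(1-\delta)$ and $\ell=x+\delta cp$, and define the compact polygon

$$
K=\{x\le2c,\quad -2Gc^2\le p\le2c,\quad \ell\ge-2Gc^3\}.\tag{21}
$$

For small $\mu$, it lies in the domain of $\Phi$.

Without the error term, a point of $K$ satisfies $1-2Gc^2\le p'\le2c-1$ and $x'\le2c-1$. Also $\ell'=x+cp'$, which equals $\ell+c$ on the left and is at least $c-2Gc^3$ on the right. Each inequality in Eq. (21) is thus preserved with a margin of at least $1$. Therefore $\Phi(K)\subset\operatorname{int}K$ for small $\eta$, so $K$ is a trapping region.

On the left, $\ell$ grows by at least $c/2$ per step. Hence there is $N=N(r,k)$ such that, among any $N$ consecutive points of an orbit in $K$, at least one has $x>0$.

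Next, consider two orbits that are on the same side at time $n$. By the mean value theorem, their difference $\xi_n$ in $x_n$ satisfies

$$
\xi_{n+1}=S\xi_n-\tilde\delta\,\xi_{n-1}.\tag{22}
$$

Here $|\tilde\delta-\delta|\le\eta$, and $S$ is within $2\eta$ of $1+\delta$ on the left and of $-T$ on the right. If $\xi_{n-1}/\xi_n$ belongs to $I=[-\frac12,1+\varepsilon]$, then

$$
\begin{aligned}
\xi_{n+1}/\xi_n&\ge1-\delta\varepsilon-O(\eta)\ge(1+\varepsilon)^{-1}&&\text{on the left},\\
\xi_{n+1}/\xi_n&\le-T+\delta/2+O(\eta)\le-(3+2r^2)&&\text{on the right}.
\end{aligned}\tag{23}
$$

In both cases $\xi_n/\xi_{n+1}\in I$, so this cone is invariant.

The same estimates hold for tangent vectors, with one-sided directional derivatives at $x=0$. In every $N$ steps, $|\xi_n|$ grows by a factor of at least $3(1+\varepsilon)^{-N}\ge2$. Every orbit in $K$ therefore has a Lyapunov exponent of at least $(\ln2)/N$.

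### F. Bifurcation structure

We can now state the main result.

**Theorem.** *Let $r\in(0,1)$, and let $k$ satisfy Eq. (5). There are a neighborhood $\mathcal U$ of $\Gamma$ and positive constants $D_0,\Delta_0,C,\lambda$, depending only on $r$ and $k$, such that the following holds for $0\le D\le D_0$ and $|\alpha-\alpha_c|\le\Delta_0$.*

1. *If $\alpha<\alpha_{\rm PD}$, every orbit starting in $\mathcal U$ converges to the $(1,k)$-solution.*
2. *If $\alpha_{\rm PD}<\alpha<\alpha_{\rm BC}$, almost every such orbit converges to the $(2,2k)$-solution of Eq. (10).*
3. *If $\alpha>\alpha_{\rm BC}$, almost every such orbit enters a trapping region $K$ of $\Phi$ with diameter at most $C(\alpha-\alpha_{\rm BC})$. In this region:*
   - *(a) every orbit has a Lyapunov exponent of at least $\lambda$;*
   - *(b) there is a compact invariant set $\Lambda$ of diameter at least $(\alpha-\alpha_{\rm BC})/C$, on which $\Phi$ is topologically mixing and has topological entropy at least $\lambda$;*
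   - *(c) every closed forward-invariant subset of $K$ with nonempty interior contains $\Lambda$.*

*In cases 2 and 3, the exceptional orbits are those on the stable manifold of the $(1,k)$-solution.*

*Proof.* The trapping region, its size, and statement (a) follow from Sec. III E and Eq. (18). Appendix B proves (b) and (c). Appendix C proves the statements on orbits starting in $\mathcal U$. ∎

By (a), $K$ contains no stable periodic solution. By (c), it cannot contain two disjoint attracting sets. The attracting set $\bigcap_n\Phi^n(K)$ and its image under one collision form two bands, near the phases $0$ and $d_k$.

For $D=0$, we have $\alpha_{\rm PD}=\alpha_{\rm BC}=\alpha_c$ for all $k$, so case 2 is absent. Orbits belonging to different $k$ have different mean flight times. We thus obtain the following.

**Corollary.** *In the piecewise quadratic model, $\lceil(1+r^2)/(1-r^2)\rceil-1$ disjoint chaotic attracting sets are created simultaneously at $\alpha=\alpha_c$. They persist throughout an interval $\alpha_c<\alpha<\alpha_c+\Delta$ with $\Delta>0$. Their Lyapunov exponents and entropies stay bounded away from zero as $\alpha\downarrow\alpha_c$.*

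## IV. Comparison with published numerical results

We performed no simulation. The values below are evaluations of the formulas above.

For $r=0.85$, Eq. (5) allows $k=1,\dots,6$. This accounts for the six chaotic bands of Ref. [4]. Equation (12) gives $d_1\approx0.4347$ and $d_6\approx0.0167$, in agreement with Table 1 there.

Near the period-doubling point, Eq. (9) gives

$$
|\kappa|-a=\frac{J}{24a}\left[\frac{4\rho(2-\rho^2)}{k}+3J\right]d^2+O(d^4).\tag{24}
$$

The approximation of Ref. [6] amounts to omitting the term $3J$. For $r=0.8$, $k=1$, and $D=0.1$, this term is as large as the retained one. Equation (24) then gives $\log_{10}d\approx\frac12\log_{10}(|\kappa|-a)+0.82$. The intercept fitted in Ref. [6] is $0.830$, whereas the approximation gives $0.98$.

## V. Discussion

The mechanism of the direct transition is visible in Eq. (20). Just above $\alpha_c$, an orbit drifts along $\Gamma$, and the quadratic arc provides no nonlinear term that could stop it. It eventually reaches the jump in acceleration. Each collision beyond the jump throws the orbit back and stretches the cone of Eq. (23) by a factor greater than $3$. The drift per step and the distance thrown back are both proportional to $\alpha-\alpha_c$. The time between stretchings is therefore bounded independently of the excess amplitude, which makes the Lyapunov exponent jump. A small cubic term balances the drift only within the window of Eq. (14), and no period-doubling cascade occurs near $\Gamma$ before chaos sets in.

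Without its error term, Eq. (20) is the border-collision normal form with traces $1+\delta$ and $-T$ and determinant $\delta$. It lies on the boundary of the two-saddle region of Refs. [8, 9]. In addition, the transitivity theorem of Ref. [9] requires the moduli of the two stable eigenvalues to sum to less than $1$, which fails here for $r$ close to $1$. The descent argument in Step 3 of Appendix B covers this weakly dissipative range.

The theorem is local. We have not computed $D_0$, so it does not certify the particular diagrams for $D=0.1$, $0.3$, and $0.5$ in Ref. [6]. It says nothing about attractors away from $\Gamma$, such as sticking solutions. We have also not proved that $\Lambda$ is the entire attracting set, or that it carries a Sinai–Ruelle–Bowen measure.

## VI. Conclusion

We derived the exact two-period branch and its border-collision point for the family connecting the piecewise quadratic and cubic tables. For the quadratic table and every $0<r<1$, we proved that chaotic attracting sets appear at the amplitude where the one-period solutions lose stability. For a small cubic term, the same transition occurs at the end of a two-period window whose width is proportional to $D$ to leading order.

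## Appendix A: Derivation of the two-collision map

**Absence of intermediate collisions.** Let $w_i=\dot f(t_i)-U(t_{i-1},t_i)$ be the incident relative speed, so that the outgoing relative speed is $rw_i$. Let $\tau_i=t_{i+1}-t_i$. On $\Gamma$, Eqs. (2), (8), and (11) give

$$
\tau_0=k+d,\quad \tau_1=k-d,\quad w_0=\frac{k+\rho d}{1+r},\quad w_1=\frac{k-\rho d}{1+r}.\tag{A1}
$$

The height of the ball above the table has second derivative $\rho^2>0$ on the concave arcs of $f$, and $-1-a<0$ on the convex arcs. Since $w_i>0$, this height is positive on the first and last concave arcs of a flight, except at the collisions. On any intermediate concave arc, both ends of the flight are at least $\frac12$ away in time. The ball is then at a height of at least $\frac18>a/32=\max f$. On the convex arcs, positivity follows from strict concavity. Because the relative speeds at both ends are nonzero, nearby flights for nearby parameters are also free of intermediate collisions.

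**Linearization.** Put $\zeta_i=w_i\,\mathrm dt_i$. Differentiating Eq. (3) along an orbit gives

$$
\mathrm dE_i=\frac{\zeta_{i+1}}{\tau_i}+B_i\zeta_i+\frac{r^2\zeta_{i-1}}{\tau_{i-1}},\qquad
B_i=\frac r{\tau_i}+\frac r{\tau_{i-1}}-\frac{(1+r)(1+\ddot f(t_i))}{w_i}.\tag{A2}
$$

On the part $-d_k/2\le d\le d_k$ of $\Gamma$, the odd collisions lie in the interior of a concave arc, and

$$
B_1\tau_0\tau_1=2rk+\frac{(1-r)^2(k^2-d^2)}{k-\rho d}>0.\tag{A3}
$$

By the implicit function theorem, $E_{\pm1}=0$ determines $t_{\pm1}$ as $C^1$ functions of the adjacent even times. After this elimination,

$$
\mathrm dE_0=-\frac{\zeta_2-S_0\zeta_0+r^4\zeta_{-2}}{B_1\tau_0\tau_1},\qquad
S_0=B_0B_1\tau_0\tau_1-r^2\Big(\frac{\tau_0}{\tau_1}+\frac{\tau_1}{\tau_0}\Big).\tag{A4}
$$

Thus $E_0=0$ determines $t_2$ as a $C^1$ function of $t_{-2}$, $t_0$, $\dot f(t_0)$, and the parameters. This gives Eq. (16) with the stated regularity. The velocity at $t_0$ has a nonzero derivative with respect to $t_{-2}$, so $(x,p)$ are bi-Lipschitz coordinates.

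On $\Gamma$, Eq. (A4) gives $g_p=r^4$ and $g_x=S_0-1-r^4$. Every point of $\Gamma$ is fixed by $\Phi$, so $g(x,0)=0$ and $g_x=0$ on the left. At $d=d_k$, passing to the right changes $\ddot f(t_0)$ from $-a$ to $a$. This lowers $B_0$ by $4(1+r^2)/(k+\rho d_k)$, and hence lowers $g_x$ by

$$
\frac{4(1+r^2)B_1\tau_0\tau_1}{k+\rho d_k}=G.\tag{A5}
$$

The last equality follows from Eq. (A3) and $(1-r)^2(k^2-d^2)=(1+r)^2(k^2-\rho^2d^2)-4rk^2$. Continuity and compactness now give Eq. (17).

**Lower bound on $G$.** Put $\theta=d_k/k<\frac12$. The equation $\varphi(d_k)=0$ reads $\rho(1-\theta^2)+a\theta=a/(2k)$, so $\theta(a-\rho\theta)\le(1-\rho)^2/2$. Since $\rho\theta\le a/4$, we get

$$
\theta\le\frac{2(1-\rho)^2}{3a}\le\frac{4r^2}{3},\qquad \rho\theta\le\frac43r^2(1-r)<\frac14 .
$$

Therefore $2r\rho\theta/(1-\rho\theta)\le\frac{32}{9}r^3(1-r)\le r^2$. Equation (15) then gives $G\ge4(1+r^2)$.

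**The value of $\mu$.** For $D=0$ and $E_1=0$, Eq. (7) gives

$$
E_0=\frac{(1+r)kd\,(a-2\alpha)}{k+\rho d}.
$$

We take $t_0=0$ and use Eqs. (A4) and (A5) to find the shift of $t_2$ that cancels this residual. At $(\alpha_c,0)$, the result is $\partial_\alpha\mu=Gkd_k/[a(k+\rho d_k)]$. Since $\mu$ is $C^1$ in $(\alpha,D)$ and vanishes at $\alpha=\alpha_{\rm BC}(D)$, Eq. (18) follows. ∎

## Appendix B: Mixing, entropy, and uniqueness

We use the scaled variables of Sec. III E. Equation (20) can be written as

$$
x_{n+1}=1-\delta x_{n-1}+o(1)+\begin{cases}(1+\delta)x_n,&x_n\le0,\\-Tx_n,&x_n\ge0.\end{cases}\tag{B1}
$$

An *arc* is a graph $x_{n-1}=\psi(x_n)$ over a nondegenerate compact interval, contained in $K$, whose difference quotients lie in $I$. Its *width* is the length of that interval. By Eq. (23), an arc lying on one side is mapped to an arc. On the left, the order of its points is preserved.

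**Step 1: Central arcs.** We call an arc *central* if it is a graph over $[0,3/(2T)]$ with values in $[0,9/(2T)]$. At its two ends, Eqs. (19) and (B1) give

$$
x_{n+1}\ge1-\frac{9\delta}{2T}+o(1)>\frac3{2T}\qquad\text{and}\qquad x_{n+1}\le-\frac12+o(1)<0 .
$$

Its image therefore contains a central arc.

This defines a map on the complete metric space of central arcs with the supremum distance. Compare points of two image arcs that have the same $x_{n+1}$. Equation (22) with $\xi_{n+1}=0$ gives

$$
|S||\xi_n|\le\tilde\delta\big(\|\psi_1-\psi_2\|+(1+\varepsilon)|\xi_n|\big).
$$

Since $T-\delta\ge3$, the map contracts distances by a factor below $\frac12$. Hence there is a central arc $W\subset\Phi(W)$ to which all iterated central arcs converge.

**Step 2: Growth of arcs.** Follow an arc on the left until the first time $j$ at which it meets $x>0$. This takes at most $N$ steps. Split it at $x_j=0$. If a nondegenerate left part remains, its leading end $P$ has $x_j=0$ and $x_{j-1}\le0$, so $x_{j+1}(P)\ge1+o(1)$. The next image of this part either lies on the right or contains a point $Q$ with $x_{j+1}=0$. In the second case, we call $QP$ a *crossing* at time $j+1$.

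Along a crossing at time $n$, the coordinate $x_{n-1}$ increases from some value $-s\le0$ to $0$. Meanwhile $x_n$ increases from $0$ to at least $1+o(1)$. We call $b=1+\delta s$ its *size*. Sizes are bounded because $K$ is compact.

Now take an arc on the right with width $w$. Split its image at $x=0$, and follow the left part as above. Within $N+2$ steps, we obtain either a crossing or at most three arcs on the right. In the latter case, their total width is at least

$$
(3+2r^2)(1+\varepsilon)^{-N-1}w\ge(3+r^2)w .
$$

One of them thus has width at least $(1+r^2/3)w$. Widths in $K$ are bounded, so repetition must produce a crossing. An arbitrary arc first yields an arc on the right of comparable width, or a crossing. The total time is therefore bounded in terms of $r$, $k$, and the initial width.

**Step 3: Descent to a central arc.** Let $QP$ be a crossing of size $b$ at time $n$. Then $x_{n+1}(Q)=b+o(1)$ and $x_{n+1}(P)<0$. Hence there is a point $Y$ on it with $x_{n+1}(Y)=0$, and $0\le x_n\le b/T+o(1)$ on $QY$. If $b\le4$, then $QY$ contains a central arc at time $n+1$.

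Suppose that $b>4$. We construct a crossing of smaller size. We have

$$
x_{n+2}(Q)=1-Tb+o(1),\qquad x_{n+2}(Y)\ge1-b/6+o(1).
$$

Let $Z=Y$ if $x_{n+2}(Y)\le0$. Otherwise, let $Z$ be the point of $QY$ with $x_{n+2}=0$. At time $n+2$, the arc $QZ$ lies on the left, has the leading end $Z$, and has width at least $(T-\frac14)b+o(1)$.

The orbit of $Z$ passes through a state $(x,p)=(0,-y)$ with $0\le y\le b/T+o(1)$. This happens at time $n+1$ in the first case and at time $n+2$ in the second. On the left, the function $H=p^2+\delta p-2x$ decreases, because

$$
H'-H=-(1-\delta)\big[(1+\delta)p^2+\delta p+1\big]+o(1)<0 .
$$

Let $j>n+2$ be the first time with $x_j(Z)>0$. At time $j-1$, we have $p^2+\delta p\le H\le y^2$ for $Z$, so $p_{j-1}(Z)\le y$. Consequently,

$$
x_j(Z)\le p_j(Z)\le b/6+1+o(1).
$$

Along an arc, $p$ has slope at least $-\varepsilon$ as a function of $x$. Thus $p_j\le b/6+1+o(1)$ on all of $QZ$, and $p_{j+1}\le b/6+2+o(1)$. The width at time $j$ is at least $2.7b$. Hence $x_j(Q)<0$ and

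$$
x_{j+1}(Q)\le b/3+3-2.7b+o(1)<0 .
$$

By Step 2, a new crossing occurs at time $j+1$. At its end with $x_{j+1}=0$, we have $s=p_{j+1}$. Its size is therefore at most $b/6+3+o(1)<b-\frac14$.

After a bounded number of repetitions, the size is at most $4$. Together with Steps 1 and 2, this proves the following statement.

> For each $w>0$ there is $L(w)$, depending only on $r$, $k$, and $w$, such that $\Phi^n(\gamma)$ contains a central arc whenever $\gamma$ has width at least $w$ and $n\ge L(w)$. These central arcs can be chosen to converge to $W$.

**Step 4: Proof of (b) and (c).** Let $\Lambda$ be the closure of $\bigcup_{n\ge0}\Phi^n(W)$. It is compact and invariant. It contains $W$, whose unscaled width is $3\mu/(2T)$, so Eq. (18) gives the lower bound on its diameter.

An open set $O$ that meets $\Lambda$ meets some $\Phi^i(W)$. By the statement above and the continuity of $\Phi^i$, every arc $\gamma$ satisfies $\Phi^n(\gamma)\cap O\ne\emptyset$ for all large $n$. Every nonempty open subset of $K$ contains an arc, which proves (c). Every nonempty relatively open subset of $\Lambda$ contains an iterate of a subarc of $W$, which proves mixing.

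The two outer thirds of a central arc have width $1/(2T)$ and are $1/(2T)$ apart in $x$. Each covers a central arc after $L=L(1/(2T))$ steps. Starting from $W$ and repeating $i$ times, we obtain $2^i$ orbits in $\Lambda$ that separate pairwise by $1/(2T)$ within $iL$ steps. The entropy is thus at least $(\ln2)/L$. ∎

## Appendix C: Orbits starting near $\Gamma$

We return to unscaled variables and put $\delta_+=\delta+\eta<1$. By Eq. (17), $g(x,p)=g(x,0)+\tilde\delta p$ with $0<\tilde\delta\le\delta_+$.

**Confinement.** With $\eta$ fixed, choose $\beta>0$ small. Take the parameters within $\beta$ of $(\alpha_c,0)$, and close enough that $|g(x,0)|\le(1-\delta_+)\beta$ on the left. On the right, $g(x,0)$ lies between $\mu-(G+\eta)x$ and $\mu-(G-\eta)x$. It follows that $\Phi$ preserves the inequalities

$$
x\le\beta,\qquad -C_1\beta\le p\le\beta,\qquad\text{where } C_1=\frac{G+2}{1-\delta_+}.\tag{C1}
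$$

Such an orbit can leave $R$ only through $x=x_-$.

Let $e=x+t^*$ be the displacement from the $(1,k)$-solution. The condition

$$
e>0,\qquad p\ge-\varepsilon e\tag{C2}
$$

is also preserved. On the left, it implies $p'\ge-(\eta+\delta_+\varepsilon)e$ and $e'\ge(1-\eta-\delta_+\varepsilon)e$, which suffices for small $\eta$. On the right, $p'\ge-C_1\beta$ and $e'\ge t^*-C_1\beta$, which suffices for small $\beta$. An orbit satisfying Eqs. (C1) and (C2) therefore stays in $R$.

Take $\mathcal U$ small compared with $\beta$. After discarding one collision if necessary, an orbit from $\mathcal U$ starts near the half $d\ge0$ of $\Gamma$ and satisfies Eq. (C1). If it never reaches $x\le-\varphi(-d_k/4)$, it stays in $R$. When it first does so, it is within $O(\beta)$ of the point $d=-d_k/4$ of $\Gamma$. Its next collision is then within $O(\beta)$ of the point $d=d_k/4$. Restarting from that collision, we have Eq. (C1) with $\beta$ multiplied by a constant, and also Eq. (C2). Thus every orbit from $\mathcal U$ eventually stays in $R$.

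**Entry into $K$.** Put $q=p-\varepsilon x^-$. Equation (17) gives

$$
p'\le\mu+\delta_+q^++(\eta+\delta_+\varepsilon)x^--x^+ .
$$

If $p'<0$, then $q'<0$. If $p'\ge0$, then $q'\le(1+\varepsilon)p'-\varepsilon x^-$. Since $(1+\varepsilon)(\eta+\delta_+\varepsilon)\le\varepsilon$ for small $\eta$, we obtain

$$
x'\le\mu+\delta_+q^+,\qquad (q')^+\le(1+\varepsilon)(\mu+\delta_+q^+)^+ .\tag{C3}
$$

For $\mu<0$, this shows that $q_n^+\to0$ and that $x_n<0$ for all large $n$.

For $\mu>0$, it shows that $x_n\le2c\mu$ and $q_n\le2c\mu$ for all large $n$. If $x_n>0$ at such a time, then $p_n=q_n\le2c\mu$ and $p_n=x_n-x_{n-1}\ge-2c\mu$. The scaled point then belongs to $K$. Hence the orbit either enters $K$ or eventually stays on the left.

**Orbits staying on the left.** The increments $p_n$ of such an orbit satisfy Eq. (22). Put $\nu=(1+\delta)/2$. If $p_n\ne0$ and $|p_n|\ge\nu|p_{n-1}|$, then

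$$
\frac{p_{n+1}}{p_n}\ge\frac{1+\delta^2}{1+\delta}+o(1)>\nu .
$$

The sequence $x_n$ is monotone from then on. If this never happens, $|p_n|$ decays geometrically. In either case, $x_n$ converges to a zero of $g(x,0)$ with $x\le0$.

Such a zero is the $(1,k)$-solution or a $(2,2k)$-solution with both phases in $[0,\frac12]$. By Secs. III B and III C, the latter does not exist for $\alpha<\alpha_{\rm PD}$ or $\alpha>\alpha_{\rm BC}$, and is unique in between. For $\alpha>\alpha_{\rm PD}$, the $(1,k)$-solution is a saddle. The collision map is locally bi-Lipschitz near $\Gamma$, so the orbits converging to this saddle form a set of measure zero. Since $\mu$ has the sign of $\alpha-\alpha_{\rm BC}$, the three cases of the theorem follow. ∎
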